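\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cho}{\mathrm{ch}_o}
\newcommand{\chp}{\mathrm{ch}_{\mathrm{pcf}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}

\title{Graphs of subdivision density $\sigma$ are odd $(\sigma+O(\log\sigma))$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proper coloring is odd if the neighborhood of each non-isolated vertex contains some color an odd number of times. Subdivided cliques show that very sparse graphs may need many colors in an odd coloring. Let $\sigma(G)$ be the largest average degree of a graph that occurs in $G$ with each edge subdivided at most once. We prove that every graph $G$ has an odd coloring from any lists of size $\sigma(G)+O(\log\sigma(G))$, which is best possible up to the logarithmic term. We also prove that lists of size $O(\sigma(G))$ suffice for a proper conflict-free coloring. It follows that the largest odd chromatic number of a $k$-planar graph is $\Theta(\sqrt k)$, where the previous upper bound was $O(k)$. It also follows that on every surface of large enough genus, the largest odd chromatic number is exactly the Heawood number.
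\end{abstract}

\maketitle
\baselineskip=16pt

\section{Introduction}

All graphs in this paper are finite and simple. A proper coloring of a graph $G$ is {\em odd} if, for each non-isolated vertex $v$, some color is used an odd number of times on $N(v)$. It is {\em conflict-free} if, for each such $v$, some color is used exactly once on $N(v)$. The least number of colors in an odd coloring is the {\em odd chromatic number} $\chi_o(G)$. Given lists $L(v)$ of positive integers, an {\em $L$-coloring} assigns to each vertex $v$ a color from $L(v)$. Let $\cho(G)$ be the least $q$ such that $G$ has an odd $L$-coloring whenever all lists have size $q$, and define $\chp(G)$ in the same way for conflict-free colorings. Thus $\chi(G)\le\chi_o(G)\le\cho(G)\le\chp(G)$.

Odd colorings were introduced by Petru\v{s}evski and \v{S}krekovski~\cite{PS}, and proper conflict-free colorings by Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'a and Sot\'ak~\cite{FLRS}. Much of the work on them began with the following conjecture.

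\begin{conjecture}[\cite{PS}]\label{conj}
Every planar graph has an odd coloring with five colors.
\end{conjecture}

The bound $9$ from~\cite{PS} was lowered to $8$ by Petr and Portier~\cite{PP}, and recently to $7$ by Jim\'enez, Lintzmayer and Sambinelli~\cite{JLS}.

For ordinary coloring, a single inequality serves many graph classes at once: $\chi(G)\le \mathrm{mad}(G)+1$, where $\mathrm{mad}(G)$ is the largest average degree of a subgraph of $G$. This fails badly for odd coloring. A {\em $(\le1)$-subdivision} of a graph $J$ is obtained by subdividing each edge of $J$ at most once. An odd coloring gives distinct colors to the two neighbors of a $2$-vertex, so every $(\le1)$-subdivision of $J$ needs at least $\chi(J)$ colors. In particular, the graph $K_n^*$ obtained by subdividing every edge of $K_n$ once has $\chi_o(K_n^*)\ge n$, although $\mathrm{mad}(K_n^*)<4$. The bounds in terms of $\mathrm{mad}(G)$ due to Cranston~\cite{Cr} and to Cho, Choi, Kwon and Park~\cite{CCKP} are therefore confined to the range $\mathrm{mad}(G)<4$.

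Beyond that range, several different parameters have been used. Caro, Petru\v{s}evski and \v{S}krekovski~\cite{CPS} conjectured that $\chi_o(G)\le\Delta+1$ for connected graphs of maximum degree $\Delta\ge3$. Dai, Ouyang and Pirot~\cite{DOP} proved that $\chi_o(G)\le\Delta+O(\log\Delta)$, and Liu and Reed~\cite{LR} found conflict-free colorings with $(1+o(1))\Delta$ colors. Liu~\cite{Liu} proved that $\chp(G)\le\frac12(13+\sqrt{73+48g})$ for graphs on a surface of Euler genus $g\ge2$. This is about $\sqrt2$ times the {\em Heawood number}
\[
H(g)=\left\lfloor\frac{7+\sqrt{24g+1}}{2}\right\rfloor .
\]
Hickingbotham~\cite{Hi} and Liu~\cite{Liu} also gave bounds in terms of the strong $2$-coloring number.

A graph is {\em $k$-planar} if it has a drawing in the plane with at most $k$ crossings on each edge. For $1$-planar graphs, Cranston, Lafferty and Song~\cite{CLS} proved that $\chi_o(G)\le23$, and Liu, Wang and Yu~\cite{LWY} proved that $\chi_o(G)\le13$. The lower bound $7$ comes from $K_7^*$. For $k$-planar graphs, Dujmovi\'c, Morin and Odak~\cite{DMO} obtained $\chi_o(G)=O(k^5)$. This was improved to $O(k)$ in~\cite{Hi,Liu}, while subdivided cliques give a lower bound of order $\sqrt k$.

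In this paper, we show that the average degree bound does hold for odd coloring, up to a logarithmic error, once subdivisions are taken into account. The {\em subdivision density} of $G$ is
\[
\sigma(G)=\max\left\{\frac{2|E(J)|}{|V(J)|}:\ G\text{ has a subgraph that is a $(\le1)$-subdivision of }J\right\}.
\]

\begin{theorem}\label{main}
Every graph $G$ satisfies $\cho(G)\le\sigma(G)+12\log_2(\sigma(G)+2)+40$.
\end{theorem}

For $n\ge3$ we have $\sigma(K_n^*)=n-1$ and $\chi_o(K_n^*)\ge n$. So Theorem~\ref{main} is best possible up to the $O(\log\sigma(G))$ term, even for bipartite $2$-degenerate graphs and identical lists. Since $\sigma(G)\le\Delta$, it contains a list version of the bound $\Delta+O(\log\Delta)$, but it places no restriction on the maximum degree. The same method gives a linear bound for conflict-free coloring.

\begin{theorem}\label{pcf}
Every graph $G$ satisfies $\chp(G)\le44\sigma(G)+17$.
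\end{theorem}

That $\chp(G)$ is bounded by some function of $\sigma(G)$ already follows from~\cite{Hi,Liu} and the work of Dvo\v{r}\'ak~\cite{Dv} on forbidden subdivisions. The point of Theorems~\ref{main} and~\ref{pcf} is the correct dependence on $\sigma(G)$. For example, graphs with no subdivision of $K_t$ have average degree $O(t^2)$~\cite{BT,KS}, so they now satisfy $\chp(G)=O(t^2)$. We also determine the order of magnitude for $k$-planar graphs, and the exact value for all but finitely many surfaces.

\begin{theorem}\label{kplanar}
Let $k\ge2$. Every $k$-planar graph $G$ satisfies $\cho(G)\le\sqrt{135k}+O(\log k)$ and $\chp(G)=O(\sqrt k)$. Some $k$-planar graph $G$ has $\chi_o(G)>\sqrt{8k}$.
\end{theorem}

\begin{theorem}\label{surface}
Let $\Sigma$ be a surface of Euler genus $g\ge1.5\cdot10^6$. Over all graphs $G$ embeddable in $\Sigma$, the maximum of $\chi_o(G)$ and the maximum of $\cho(G)$ are both equal to $H(g)$.
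\end{theorem}

The constants in our bounds are too large to help with planar or $1$-planar graphs. We do not settle Conjecture~\ref{conj}, and we do not improve the bound $13$ for $k=1$.

The proof uses the counting method of Rosenfeld~\cite{Ro}, in the form developed by Wanless and Wood~\cite{WW}. Arguments of this kind were applied to conflict-free and odd colorings of graphs of bounded maximum degree in~\cite{CL,DOP}. We also replace vertices by edges between their neighbors, a device used with the density of subdivisions by Ossona de Mendez, Oum and Wood~\cite{OOW}. The new step is to use counting to obtain a family of reducible configurations of unbounded size. A short discharging argument, which needs only average degrees, then shows that one of them must occur.

We will use the following notation. For $v\in V(G)$ and $X\subseteq V(G)$, let $N_X(v)=N_G(v)\cap X$, and let $G[X]$ be the subgraph induced by $X$. The degree of $v$ in a graph $F$ is $d_F(v)$. An {\em odd color} of a set of colored vertices is a color used on it an odd number of times, and a {\em unique color} is one used on it exactly once.

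\section{Structures on minimal counterexamples to Theorems~\ref{main} and~\ref{pcf}}\label{structure}

We prove the two theorems together, and refer to them as the {\em odd case} and the {\em conflict-free case}. Both are trivial for edgeless graphs. So let $G$ have an edge, and let $\sigma=\sigma(G)\ge1$. Set
\begin{align*}
&m=\lceil\log_2(\sigma+2)\rceil+2,\quad \beta=12m,\quad q=\lceil\sigma\rceil+\beta+3 &&\text{in the odd case,}\\
&\beta=32\sigma,\quad q=\lceil44\sigma\rceil+16 &&\text{in the conflict-free case.}
\end{align*}
In each case $q$ is at most the claimed bound. Fix lists $L$ of size $q$, and assume for a contradiction that $G$ has no $L$-coloring of the required kind.

A set of colored vertices is {\em satisfied} if it is empty, or if it has an odd color (in the odd case) or a unique color (in the conflict-free case). A set whose vertices have distinct colors is satisfied in both cases.

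The induction is carried out on objects more general than graphs. A {\em frame} is a triple $(X,F,A)$, where $X,A\subseteq V(G)$ and $F$ is a graph with vertex set $X$, such that
\begin{itemize}
\item $G[X]$ is a subgraph of $F$, and
\item there are distinct vertices $z_e\in V(G)\setminus(X\cup A)$, one for each $e\in E(F)\setminus E(G)$, such that $z_e$ is adjacent in $G$ to both ends of $e$.
\end{itemize}
The sets $X$ and $A$ may intersect. A {\em solution} of the frame is a proper $L$-coloring of $F$ in which $N_X(a)$ is satisfied for every $a\in A$. Here and below, neighborhoods are always taken in $G$.

By our assumption, the frame $(V(G),G,V(G))$ has no solution. Among all frames with no solution, choose $(X,F,A)$ with $|X|+|A|$ minimum. Clearly $X\ne\emptyset$. Let $n=|X|$, and let $n_a=|N_X(a)|$ for $a\in A$.

\begin{lemma}\label{edges}
We have $|E(F)|+|A\setminus X|\le\frac12\sigma n$.
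\end{lemma}

\begin{proof}
For $a\in A\setminus X$, let $P(a)$ be the set of pairs of vertices of $N_X(a)$ that are non-adjacent in $F$. For $B\subseteq A\setminus X$, let $P(B)=\bigcup_{a\in B}P(a)$.

First we show that $|P(B)|\ge|B|$ for every such $B$. If not, take an inclusion-minimal $B$ with $|P(B)|<|B|$, and let $b\in B$. By Hall's theorem, the sets $P(a)$ with $a\in B\setminus\{b\}$ have distinct representatives. Since $|P(B)|\le|B|-1$, every pair in $P(B)$ is one of these representatives. So the pairs in $P(B)$ can be assigned distinct common neighbors in $B$. No vertex of $B$ is one of the vertices $z_e$, because $B\subseteq A$. Hence $(X,F+P(B),A\setminus B)$ is a frame, and it has a solution by minimality. For each $a\in B$, the set $N_X(a)$ is a clique of $F+P(B)$, so it is satisfied. Thus we have a solution of $(X,F,A)$, a contradiction.

By Hall's theorem again, the sets $P(a)$ with $a\in A\setminus X$ have distinct representatives. Adding these pairs to $F$ gives a graph $J$ on $X$ with $|E(F)|+|A\setminus X|$ edges. The vertices $z_e$ and the vertices of $A\setminus X$ are the subdividing vertices of a $(\le1)$-subdivision of $J$ in $G$. So $J$ has average degree at most $\sigma$.
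\end{proof}

\begin{lemma}\label{incidences}
Every $B\subseteq A$ satisfies $\sum_{a\in B}n_a\le\sigma|X\cup B|$. In particular, $\sum_{a\in A}n_a\le\frac12\sigma(\sigma+2)n$.
\end{lemma}

\begin{proof}
The sum over $B$ is at most the degree sum of $G[X\cup B]$, and this graph has average degree at most $\sigma$. For the second statement, Lemma~\ref{edges} gives $|X\cup A|\le\frac12(\sigma+2)n$.
\end{proof}

Next we define a {\em cost} $\gamma_a(j)$ for $a\in A$ and $1\le j\le n_a$. Informally, when $j$ vertices of $N_X(a)$ remain to be colored, each of them sets aside $\gamma_a(j)$ of its colors for $a$.

In the odd case, let
\[
\gamma_a(j)=\begin{cases}
1&\text{if } j=1\text{ or }j=n_a=2,\\
2/\beta&\text{if } j=2<n_a,\\
(2r-1)^r/\beta^{r-1}&\text{if } j\ge3,\text{ where } r=\min\{\lceil j/2\rceil,m\}.
\end{cases}
\]
In the conflict-free case, call $a$ {\em large} if $n_a>2\sigma$ and {\em small} otherwise, and let
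\[
\gamma_a(j)=\begin{cases}
8j\,2^{-j}&\text{if $a$ is small},\\
1&\text{if $a$ is large and } j<n_a,\\
n_a&\text{if $a$ is large and } j=n_a.
\end{cases}
\]
In the odd case we regard every $a\in A$ as small. For $w\in S\subseteq X$, the {\em load} of $w$ in $S$ is
\[
\ell_S(w)=d_F(w)+\sum_{a\in N_A(w)}\gamma_a(|N_S(a)|).
\]

The next lemma is the main step of the proof. It says that a set is reducible if all of its vertices have small load.

\begin{lemma}\label{key}
Every nonempty set $S\subseteq X$ contains a vertex $w$ with $\ell_S(w)>q-\beta$.
\end{lemma}

\begin{proof}
Suppose that $\ell_S(w)\le q-\beta$ for all $w\in S$. By minimality, the frame $(X\setminus S,F-S,A)$ has a solution $\phi$. We will extend $\phi$ to a solution of $(X,F,A)$.

First we deal with the large vertices. For each large $a$, choose $u_a\in N_X(a)$ as follows. If $N_X(a)\setminus S\ne\emptyset$, let $u_a$ be a vertex of this set whose color under $\phi$ is unique on it. Otherwise choose $u_a$ arbitrarily. Let $F'$ be obtained from $F$ by joining $u_a$ to all vertices of $N_S(a)\setminus\{u_a\}$, for each large $a$. In the odd case $F'=F$. Note that $F'-S=F-S$. If $a$ is large, then every extension of $\phi$ that is proper in $F'$ and colors all of $N_X(a)$ satisfies $N_X(a)$. The edges added for $a$ raise the degree of a vertex of $N_S(a)$ by at most $\gamma_a(|N_S(a)|)$, and meet no other vertex of $S$. Hence, for every $w\in S$,
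\begin{equation}\label{room}
d_{F'}(w)+\sum_{a\in N_A(w),\ a\text{ small}}\gamma_a(|N_S(a)|)\le q-\beta .
\end{equation}

For $T\subseteq S$, let $\C(T)$ be the set of proper $L$-colorings of $F'[(X\setminus S)\cup T]$ that extend $\phi$ and satisfy $N_X(a)$ for every $a\in A$ with $N_S(a)\subseteq T$. Then $\C(\emptyset)=\{\phi\}$, and for $T'\subseteq T$ each member of $\C(T)$ restricts to a member of $\C(T')$. We claim that
\begin{equation}\label{growth}
|\C(T)|\ge\beta\,|\C(T\setminus\{w\})|\qquad\text{whenever } w\in T\subseteq S.
\end{equation}
This implies that $\C(S)\ne\emptyset$. Every member of $\C(S)$ is a solution of $(X,F,A)$, so the claim gives the desired contradiction.

We prove~\eqref{growth} by induction on $|T|$. Let $M=|\C(T\setminus\{w\})|$. Applying the induction hypothesis $|R|-1$ times gives
\begin{equation}\label{erase}
|\C(T\setminus R)|\le\beta^{1-|R|}M\qquad\text{whenever } w\in R\subseteq T.
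\end{equation}
Let $\D$ be the set of colorings obtained from a member of $\C(T\setminus\{w\})$ by giving $w$ a color from $L(w)$ that is used on none of its neighbors in $F'$. Then $|\D|\ge(q-d_{F'}(w))M$. A member of $\D\setminus\C(T)$ fails to satisfy $N_X(a)$ for some small $a\in A$ with $w\in N_S(a)\subseteq T$. Fix such an $a$, let $j=|N_S(a)|$, and let $\D_a$ be the set of members of $\D$ that fail to satisfy $N_X(a)$. By~\eqref{room}, it is enough to show that
\begin{equation}\label{bad}
|\D_a|\le\gamma_a(j)M .
\end{equation}
Cases 1--3 below cover the odd case. There, each member of $\D_a$ uses every color an even number of times on $N_X(a)$.

\medskip
{\bf Case 1:} The odd case, with $j=1$ or $j=n_a=2$.

The color of $w$ must be the only odd color of $N_X(a)\setminus\{w\}$. So each member of $\C(T\setminus\{w\})$ has at most one extension in $\D_a$, and $|\D_a|\le M$.

\medskip
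{\bf Case 2:} The odd case, with $j=2<n_a$.

The set $N_X(a)\setminus S$ is nonempty, so it has an odd color under $\phi$. Therefore, in a member of $\D_a$, the two vertices of $N_S(a)$ have distinct colors, and these are precisely the odd colors of $N_X(a)\setminus S$. This leaves at most two ways to color $N_S(a)$. By~\eqref{erase} with $R=N_S(a)$, we get $|\D_a|\le2M/\beta$.

\medskip
{\bf Case 3:} The odd case, with $j\ge3$.

Let $r=\min\{\lceil j/2\rceil,m\}$, so that $2r-1\le j$. Fix a set $Y\subseteq N_S(a)$ of $2r-1$ vertices containing $w$, and order it with $w$ first. To each member of $\D_a$ we attach a {\em record}. Start with all vertices of $Y$ unmarked. For $i=1,\ldots,r$, let $w_i$ be the first unmarked vertex of $Y$, and proceed as follows.
\begin{itemize}
\item If another unmarked vertex of $Y$ has the same color as $w_i$, call the first such vertex the {\em partner} of $w_i$. Record the partner, and mark both vertices.
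\item Otherwise call $w_i$ {\em single}. Record the number of earlier single vertices whose color is smaller than that of $w_i$, and mark $w_i$.
\end{itemize}
Before step $i$, the number of marked vertices is between $i-1$ and $2(i-1)$. So $w_i$ exists. Moreover, given the earlier entries of the record, there are at most $2r-1-i$ possible partners and at most $i$ possible numbers at step $i$. Hence there are at most $(2r-1)^r$ records.

A record determines the set $R=\{w_1,\ldots,w_r\}$, which contains $w$. We show that a member of $\D_a$ is determined by its record and its restriction in $\C(T\setminus R)$. No partner lies in $R$, so the colors of the non-single vertices of $R$ are known. The single vertices have distinct colors, since each of them was unmarked when the earlier ones were declared single. Every color is used an even number of times on $N_X(a)$. So the colors of the single vertices are exactly the odd colors of the rest of $N_X(a)$, and these are known. Finally, the recorded numbers determine the order of the single vertices by color, and hence the color of each of them.

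By~\eqref{erase}, each record belongs to at most $\beta^{1-r}M$ members of $\D_a$. So $|\D_a|\le(2r-1)^r\beta^{1-r}M$.

\medskip
{\bf Case 4:} The conflict-free case.

Consider a member of $\D_a$. Every color class of $N_X(a)$ has at least two vertices. From each class choose a representative other than $w$, taking it outside $S$ if possible. Let $R$ be the set of vertices of $N_S(a)$ that are not representatives. Then $w\in R$ and $|R|\ge j/2$, and each vertex of $R$ has the color of a vertex of $N_X(a)\setminus R$.

Fix $R$ and the restriction in $\C(T\setminus R)$. Each vertex of $R$ has at most $n_a\le2\sigma$ possible colors. We claim that $R$ has at most $j(2\sigma)^{|R|-1}$ possible colorings. This is clear if $j=n_a$. If $j<n_a$, fix a unique color of $N_X(a)\setminus S$ under $\phi$. This color must be used again on $N_S(a)$. The representative of its class lies outside $S$, so the color is used on a vertex of $R$. There are at most $j$ choices for this vertex, and the claim follows.

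There are at most $2^{j-1}$ choices for $R$, and $2\sigma/\beta=1/16$. By~\eqref{erase},
\[
|\D_a|\le2^{j-1}\cdot j\cdot16^{1-j/2}M=8j\,2^{-j}M .
\]

This proves~\eqref{bad} in all cases, and with it the lemma.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{pcf}}

We now apply discharging to the frame $(X,F,A)$ chosen in Section~\ref{structure}. Let $S_1=X$. For $i=1,\ldots,n$, use Lemma~\ref{key} to choose $v_i\in S_i$ with $\ell_{S_i}(v_i)>q-\beta$, and let $S_{i+1}=S_i\setminus\{v_i\}$. This orders $X$ as $v_1,\ldots,v_n$, with $S_i=\{v_i,\ldots,v_n\}$.

Initially, each edge of $F$ has charge $2$, and the vertices of $X$ have no charge. For each $a\in A$, the neighborhood of $a$, regarded as a separate object, has charge
\[
\mu(a)=\sum_{j=1}^{n_a}\gamma_a(j).
\]
We move all of the charge to $X$ by two rules.

\begin{itemize}
\item[(R1)] Each edge of $F$ gives $1$ to each of its ends.
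\item[(R2)] For $a\in A$ and $1\le j\le n_a$, the neighborhood of $a$ gives $\gamma_a(j)$ to the $j$-th last vertex of $N_X(a)$ in the order $v_1,\ldots,v_n$.
\end{itemize}

Lemma~\ref{final} shows that the total charge is greater than $(q-\beta)n$, while Lemmas~\ref{totalodd} and~\ref{totalcf} show that it is at most $(q-\beta)n$. This contradiction proves both theorems.

\begin{lemma}\label{final}
Each vertex of $X$ has final charge greater than $q-\beta$.
\end{lemma}

\begin{proof}
The vertex $v_i$ gets $d_F(v_i)$ by (R1). If $a\in N_A(v_i)$, then $v_i$ is the $j$-th last vertex of $N_X(a)$ for $j=|N_{S_i}(a)|$. So by (R2) the final charge of $v_i$ is $\ell_{S_i}(v_i)>q-\beta$.
\end{proof}

\begin{lemma}\label{totalodd}
In the odd case, the total charge is at most $(\sigma+3)n\le(q-\beta)n$.
\end{lemma}

\begin{proof}
Let $\tau=\beta\,6^{-m}$. First we show that $\mu(a)\le2+\tau n_a$ for every $a\in A$. This is clear if $n_a\le2$, so assume that $n_a\ge3$. For $2\le r\le m$ we have $(2r-1)/\beta\le1/6$ and $(2r-1)^2\le9\cdot3^{r-2}$. Hence
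\[
\frac{(2r-1)^r}{\beta^{r-1}}=\frac{(2r-1)^2}{\beta}\left(\frac{2r-1}{\beta}\right)^{r-2}\le\frac{9}{\beta}\,2^{2-r}.
\]
Each such $r$ arises from two values of $j$ with $3\le j\le2m$, so these values of $j$ contribute at most $36/\beta$ to $\mu(a)$. For $j>2m$ we have $\gamma_a(j)=\beta\big((2m-1)/\beta\big)^m\le\tau$. Since $m\ge4$, we have $\beta\ge48$, and therefore
\[
\mu(a)\le1+\frac2\beta+\frac{36}\beta+\tau n_a\le2+\tau n_a .
\]

Note that $|A|\le|A\setminus X|+n$. By Lemmas~\ref{edges} and~\ref{incidences}, the total charge is at most
\[
2|E(F)|+2|A|+\tau\sum_{a\in A}n_a\le(\sigma+2)n+\tfrac12\tau\sigma(\sigma+2)n .
\]
Finally, $\sigma+2\le2^{m-2}$ gives $\frac12\tau\sigma(\sigma+2)\le\frac38m\left(\frac23\right)^m<1$.
\end{proof}

\begin{lemma}\label{totalcf}
In the conflict-free case, the total charge is at most $(12\sigma+16)n\le(q-\beta)n$.
\end{lemma}

\begin{proof}
If $a$ is small, then $\mu(a)\le\sum_{j\ge1}8j\,2^{-j}=16$. If $a$ is large, then $\mu(a)\le2n_a$. Let $B$ be the set of large vertices of $A$. By Lemma~\ref{incidences},
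\[
2\sigma|B|\le\sum_{a\in B}n_a\le\sigma(n+|B|).
\]
So $|B|\le n$ and $\sum_{a\in B}n_a\le2\sigma n$. By Lemma~\ref{edges}, the total charge is at most
\[
2|E(F)|+16|A|+4\sigma n\le16\big(|E(F)|+|A\setminus X|\big)+16n+4\sigma n\le(12\sigma+16)n . \qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{kplanar} and~\ref{surface}}

For $k$-planar graphs we use the crossing lemma of Pach and T\'oth~\cite{PT}: a graph with $p$ vertices and $e\ge7.5p$ edges has crossing number at least $e^3/(33.75p^2)$.

\begin{proof}[Proof of Theorem~\ref{kplanar}]
Let $G$ be $k$-planar, and suppose that $G$ contains a $(\le1)$-subdivision $J'$ of a graph $J$ with $p$ vertices and $e$ edges. Then $J'$ has at most $2e$ edges, so it has a drawing with at most $ke$ crossings. Subdividing edges does not change the crossing number. Hence either $e<7.5p$ or $e^3/(33.75p^2)\le ke$. As $k\ge2$, it follows that
\[
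\frac{2e}{p}\le\max\{15,\sqrt{135k}\}=\sqrt{135k}.
\]
Thus $\sigma(G)\le\sqrt{135k}$, and the upper bounds follow from Theorems~\ref{main} and~\ref{pcf}.

For the lower bound, let $t=\lfloor\sqrt{8k}\rfloor+2$. Draw $K_t$ with straight edges and with its vertices in convex position, so that no three edges cross at one point. Each edge has at most $(t-2)^2/4\le2k$ crossings. So it can be subdivided at a point that leaves at most $k$ crossings on each side. Therefore $K_t^*$ is $k$-planar, and $\chi_o(K_t^*)\ge t>\sqrt{8k}$.
\end{proof}

For surfaces we use the Map Color Theorem of Ringel and Youngs~\cite{Ri}: the complete graph $K_{H(g)}$ embeds in every surface of Euler genus $g$ other than the Klein bottle.

\begin{proof}[Proof of Theorem~\ref{surface}]
Let $H=H(g)$ and $c=12\log_2(H+2)+40$. The bound on $g$ gives $H\ge3000$, and hence $16c\le H$. Since $K_H$ embeds in $\Sigma$, it remains to prove that $\cho(G)\le H$ for every graph $G$ embeddable in $\Sigma$. Let $G$ be a counterexample with the least number $n$ of vertices, and let $L$ be lists of size $H$ for which $G$ has no odd $L$-coloring.

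First we show that $\delta(G)\ge H/2$, using the contraction argument of~\cite{CLS}. Clearly $G$ has no isolated vertex. Suppose that $d_G(v)<H/2$, and let $u$ be a neighbor of $v$. Delete $v$, and join $u$ to all other vertices of $N_G(v)$. The new graph is a minor of $G$, so it has an odd $L$-coloring. In this coloring, the color of $u$ is unique on $N_G(v)$. Each vertex outside $N_G(v)\cup\{v\}$ has the same neighborhood in both graphs. For each $x\in N_G(v)$, at most one color for $v$ would leave $N_G(x)$ without an odd color. So $v$ has to avoid at most $2d_G(v)<H$ colors, and we obtain an odd $L$-coloring of $G$, a contradiction.

The definition of $H$ gives $(2H-5)^2>24g+1$, that is, $6(g-2)<(H+1)(H-6)$. By Euler's formula, every subgraph $K$ of $G$ with at least three vertices satisfies
\begin{equation}\label{euler}
\sum_{v\in V(K)}(d_K(v)-6)\le6(g-2)<(H+1)(H-6).
\end{equation}

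Next we show that $n-H<H/4$. By Theorem~\ref{main}, we have $\sigma(G)>H-c$. So $G$ contains a $(\le1)$-subdivision of a graph $J$ of average degree greater than $H-c$. Let $p=|V(J)|$, so that $p>H-c$. Each vertex of $J$ has at least as large a degree in $G$ as in $J$, and every other vertex of $G$ has degree at least $H/2$. By~\eqref{euler},
\begin{align*}
(H+1)(H-6)&>p(H-c-6)+(n-p)\left(\tfrac H2-6\right)\\
&=p\left(\tfrac H2-c\right)+n\left(\tfrac H2-6\right)\ \ge\ (H-c)\left(\tfrac H2-c\right)+n\left(\tfrac H2-6\right).
\end{align*}
Rearranging gives $(n-H)(\frac H2-6)<(1+\frac32c)H$. Since $\frac H2-6\ge\frac25H$ and $c\ge10$, we get $n-H<4c\le H/4$.

By~\eqref{euler}, no subgraph of $G$ has minimum degree at least $H$. So $G$ has a proper $L$-coloring. Choose one that uses as many colors as possible. It is not odd, so some color class has at least two vertices. If fewer than $H$ colors were used, we could give a vertex of this class an unused color from its list. So at least $H$ colors are used. It follows that at most $2(n-H)<H/2$ vertices lie in color classes of size at least two. Since $\delta(G)\ge H/2$, every vertex has a neighbor whose color is used only once in $G$. So the coloring is odd, a contradiction.
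\end{proof}

\begin{thebibliography}{99}

\bibitem{BT}
B. Bollob\'as and A. Thomason, Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs, European J. Combin., 19 (1998), 883--887.

\bibitem{CPS}
Y. Caro, M. Petru\v{s}evski and R. \v{S}krekovski, Remarks on odd colorings of graphs, Discrete Appl. Math., 321 (2022), 392--401.

\bibitem{CCKP}
E.-K. Cho, I. Choi, H. Kwon and B. Park, Odd coloring of sparse graphs and planar graphs, arXiv:2202.11267.

\bibitem{Cr}
D. W. Cranston, Odd colorings of sparse graphs, arXiv:2201.01455.

\bibitem{CLS}
D. W. Cranston, M. Lafferty and Z.-X. Song, A note on odd colorings of 1-planar graphs, arXiv:2202.02586.

\bibitem{CL}
D. W. Cranston and C.-H. Liu, Proper conflict-free coloring of graphs with large maximum degree, arXiv:2211.02818.

\bibitem{DOP}
T. Dai, Q. Ouyang and F. Pirot, New bounds for odd colourings of graphs, arXiv:2306.01341.

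\bibitem{DMO}
V. Dujmovi\'c, P. Morin and S. Odak, Odd colourings of graph products, arXiv:2202.12882.

\bibitem{Dv}
Z. Dvo\v{r}\'ak, On forbidden subdivision characterizations of graph classes, European J. Combin., 29 (2008), 1321--1332.

\bibitem{FLRS}
I. Fabrici, B. Lu\v{z}ar, S. Rindo\v{s}ov\'a and R. Sot\'ak, Proper conflict-free and unique-maximum colorings of planar graphs with respect to neighborhoods, arXiv:2202.02570.

\bibitem{Hi}
R. Hickingbotham, Odd colourings, conflict-free colourings and strong colouring numbers, arXiv:2203.10402.

\bibitem{JLS}
A. Jim\'enez, C. N. Lintzmayer and M. Sambinelli, Proper conflict-free 7-coloring of planar graphs, arXiv:2608.00555.

\bibitem{KS}
J. Koml\'os and E. Szemer\'edi, Topological cliques in graphs II, Combin. Probab. Comput., 5 (1996), 79--90.

\bibitem{Liu}
C.-H. Liu, Proper conflict-free list-coloring, odd minors, subdivisions, and layered treewidth, arXiv:2203.12248.

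\bibitem{LR}
C.-H. Liu and B. Reed, Asymptotically optimal proper conflict-free coloring, Random Structures Algorithms, 66 (2025), e21285.

\bibitem{LWY}
R. Liu, W. Wang and G. Yu, 1-planar graphs are odd 13-colorable, arXiv:2206.13967.

\bibitem{OOW}
P. Ossona de Mendez, S. Oum and D. R. Wood, Defective colouring of graphs excluding a subgraph or minor, Combinatorica, 39 (2019), 377--410.

\bibitem{PT}
J. Pach and G. T\'oth, Graphs drawn with few crossings per edge, Combinatorica, 17 (1997), 427--439.

\bibitem{PP}
J. Petr and J. Portier, The odd chromatic number of a planar graph is at most 8, arXiv:2201.12381.

\bibitem{PS}
M. Petru\v{s}evski and R. \v{S}krekovski, Colorings with neighborhood parity condition, arXiv:2112.13710.

\bibitem{Ri}
G. Ringel, Map Color Theorem, Springer, 1974.

\bibitem{Ro}
M. Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, Electron. J. Combin., 27 (2020), P3.43.

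\bibitem{WW}
I. M. Wanless and D. R. Wood, A general framework for hypergraph coloring, SIAM J. Discrete Math., 36 (2022), 1663--1677.

\end{thebibliography}
\end{document}
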